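\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\title{An identity for the conformal energy of simplicial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]
  {\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Bobenko proved that the conformal energy of a closed simplicial surface is
non-negative and vanishes exactly on convex polyhedra inscribed in a sphere.
Both statements are derived here from one identity, obtained by adding up
angles of triangles. Neither Fenchel's theorem nor a passage from local to
global convexity is needed. The identity also bounds the energy from below in
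terms of the genus.
\end{abstract}

%--------------------------------------------------------------------------
\section{Introduction}

The Willmore energy $\frac14\int(k_1-k_2)^2dA$ of a smooth closed surface is
M\"obius invariant, non-negative, and zero only for round spheres. Bobenko
\cite{B05} found an energy $W$ for simplicial surfaces with the same
properties, in which convex inscribed polyhedra take the place of round
spheres. It has been studied further in \cite{BS,BW,KPSS}.

The proof in \cite{B05,B08}, the only one we know of, works vertex by vertex:
\begin{itemize}
\item An inversion turns the neighbors of a vertex into a space polygon, and
Fenchel's theorem \cite{F} shows that the local energy is non-negative.
\item The equality case of Fenchel's theorem shows that a star of zero energy
is convex and inscribed.
\item The coplanar faces are merged, and the spheres of neighboring stars are
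shown to coincide.
\item Convexity of the stars is upgraded to convexity of the surface. This
step is left implicit there; see \cite{Ry} for theorems of this kind.
\end{itemize}
Fenchel's inequality has short proofs, for example \cite[Theorem 2.4]{S}, but
they shorten only the first step.

In this paper all four steps are replaced by a count. It shows that the total
energy is at least as large as each local energy. As the total is half the sum
of the local energies, and there are more than two of these, it cannot be
negative. The count has one error term for each edge and each vertex off that
edge, however far apart they are. For this reason the equality case is global
from the start: one edge gives the sphere through \emph{all} vertices, and two
supporting planes of the \emph{whole} surface.

The ingredients are old. Bobenko's lemma on pyramids \cite{B05} already
combines the angle sum of a triangle with the triangle inequality for angles.
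For inscribed polyhedra, sending a vertex to infinity and writing dihedral
angles as sums of angles of triangles is Rivin's method
\cite[Theorem 3.5]{R00}, \cite{R94}. The triangle in Lemma~\ref{l.sum} comes
from the classical proof of Ptolemy's inequality. What appears to be new is
the identity for arbitrary surfaces and its summation over the vertices.

Section~\ref{s.energy} contains the whole proof. The two sections after it are
supplements on the local energy, boundaries and degenerate surfaces.

%--------------------------------------------------------------------------
\section{Conformal Energy}
\label{s.energy}

Throughout, $S$ is a finite connected simplicial surface without boundary in
$\mathbb R^3$, with non-degenerate triangles and $n\ge4$ distinct vertices. It
may be non-orientable and may intersect itself. We write $V,E,F$ for its
vertices, edges and faces, and recall that $\chi=n-|E|+|F|\le2$.

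\begin{definition}[\cite{B05}]
For an edge $e=ab$ with faces $abc$ and $bad$, let $\beta(e)\in[0,\pi]$ be the
angle between their circumcircles, oriented by these orders of the vertices.
The local and the total conformal energy are
$$
W(v)=\sum_{e\ni v}\beta(e)-2\pi,\qquad
W(S)=\frac12\sum_{v\in V}W(v)=\sum_{e\in E}\beta(e)-\pi n .
$$
\end{definition}

Given two points $a\ne b$, take $a$ as the origin and let $x^*=x/|x|^2$ be the
inversion. For $x,y\notin\{a,b\}$ put
$$
u(x)=x^*-b^*,\qquad \theta_{ab}(x,y)=\angle\big(u(x),u(y)\big)\in[0,\pi].
$$
The inversion preserves directions from $a$, and maps the circular arc from
$a$ through $x$ to $b$ onto the ray from $b^*$ through $x^*$. So $u(x)$ is a
tangent vector of this arc at $a$. In particular the oriented circumcircles of
$abc$ and $bad$ have tangent vectors $-u(c)$ and $u(d)$ at $a$, whence
$$
\beta(e)=\pi-\theta_{ab}(c,d).
$$
For a vertex $x\notin e$ define the \emph{excess}
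$$
\delta(e,x)=\theta_{ab}(c,x)+\theta_{ab}(x,d)-\theta_{ab}(c,d).
$$
By the triangle inequality for angles $\delta(e,x)\ge0$. Equality holds if and
only if $u(c)$ and $u(d)$ point in opposite directions or $u(x)$ is a
non-negative combination of them.

\begin{proposition}\label{p.identity}
For every vertex $x$,
$$
W(S)=W(x)+\pi(2-\chi)+\sum_{e\not\ni x}\delta(e,x).
$$
\end{proposition}

We need one fact about four points.

\begin{lemma}\label{l.sum}
For distinct points $a,b,c,x$ one has $\theta_{ab}(c,x)=\theta_{ba}(c,x)$ and
$$
\theta_{ab}(c,x)+\theta_{bc}(a,x)+\theta_{ca}(b,x)=\pi .
$$
\end{lemma}

\begin{proof}
Since $|y^*-z^*|=|y-z|/(|y||z|)$, the (possibly degenerate) triangle
$b^*c^*x^*$ is similar to the triangle with side lengths
$$
|ab|\,|cx|,\qquad |bc|\,|ax|,\qquad |ca|\,|bx| ,
$$
and $\theta_{ab}(c,x)$ is the angle opposite the first of these sides.
Permuting the four points only permutes the sides. This gives the symmetry,
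and shows that the three terms are the three angles of one triangle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.identity}]
Let $x$ lie on $k$ edges and $k$ faces. Add up
$$
\delta(e,x)=\theta_{ab}(c,x)+\theta_{ab}(d,x)-\pi+\beta(e)
$$
over the other $|E|-k$ edges, and collect the $\theta$-terms by faces. A face
not containing $x$ contributes $\pi$ by Lemma~\ref{l.sum}. A face $abx$
contributes only $\theta_{ab}(x,x)=0$. The $\beta$-terms add up to
$(W(S)+\pi n)-(W(x)+2\pi)$. Hence
\begin{align*}
\sum_{e\not\ni x}\delta(e,x)
 &=\pi(|F|-k)-\pi(|E|-k)+W(S)-W(x)+\pi n-2\pi\\
 &=W(S)-W(x)-\pi(2-\chi).
\end{align*}
\end{proof}

Summing over $x$ and using $\sum_xW(x)=2W(S)$, we eliminate the local
energies.

\begin{corollary}
\begin{equation}\label{e.main}
(n-2)\,W(S)=\pi n(2-\chi)+\sum_{x\in V}\sum_{e\not\ni x}\delta(e,x).
\end{equation}
\end{corollary}

Every term on the right is non-negative. It remains to see when an excess
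vanishes. Call an edge \emph{bent} if its two faces are not coplanar. Its
\emph{wedge} is then the convex hull of the two closed half-planes that are
bounded by the line of the edge and contain these faces.

\begin{lemma}\label{l.wedge}
Let $e=ab$ be a bent edge with faces $abc$ and $bad$. Then $\delta(e,x)=0$ if
and only if $x$ lies on the sphere through $a,b,c,d$ and in the wedge of $e$.
\end{lemma}

\begin{proof}
The vectors $u(c),u(d),b^*$ form a basis. Write
$u(x)=\lambda u(c)+\mu u(d)+\nu b^*$, so that $\delta(e,x)=0$ means $\nu=0$
and $\lambda,\mu\ge0$. The first condition says that $x^*$ lies in the plane
$b^*c^*d^*$, which is the image of the sphere. The second says that $x$ lies
in the wedge, because $x^*-\lambda c^*-\mu d^*$ is a multiple of $b$.
\end{proof}

\begin{theorem}[Bobenko]\label{t.main}
One has $W(S)\ge0$. If $S$ is not contained in a plane (in particular if $S$
is embedded), then $W(S)=0$ if and only if $S$ is the triangulated boundary of
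a convex polyhedron and all its vertices lie on a sphere.
\end{theorem}

\begin{proof}
By (\ref{e.main}), $W(S)\ge0$, with equality if and only if $\chi=2$ and all
excesses vanish.

Let $S$ be convex and inscribed. Then $\chi=2$, and the excesses of bent edges
vanish by Lemma~\ref{l.wedge}. At any other edge, $c$ and $d$ lie on
complementary arcs of one circle through $a$ and $b$. So $u(c)$ and $u(d)$ are
opposite, and the excesses vanish again.

Conversely, let $W(S)=0$ and let $f$ be any face. As $S$ is connected and not
planar, some bent edge has one of its faces in the plane of $f$.
Lemma~\ref{l.wedge}, applied to this edge, puts all vertices of $S$ on a
sphere and on one side of the plane of $f$. Thus the convex hull $K$ of $V$ is
inscribed, and $S\subset\partial K$. For embedded $S$ the proof is complete,
since a closed surface contained in a topological sphere is the whole sphere.

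If self-intersections are allowed, we must check that $S$ covers $\partial K$
exactly once. The two faces at any edge lie on opposite sides of it in
$\partial K$. This is clear for a bent edge. At any other edge $u(c)$ and
$u(d)$ are opposite, as otherwise the vanishing of the excesses would put all
vertices in the plane of its faces. So all points of $\partial K$ off the
edges lie in the same number $m$ of faces. The face angles of a convex
polyhedron with $n$ vertices add up to $(2n-4)\pi$, so $\pi|F|=m(2n-4)\pi$.
But $\chi=2$ and $2|E|=3|F|$ give $|F|=2n-4$. Hence $m=1$.
\end{proof}

Identity (\ref{e.main}) gives more than non-negativity:
$$
W(S)\ge\frac{n}{n-2}\,\pi(2-\chi).
$$
For instance, $W(S)>2\pi g$ for every orientable surface of genus $g\ge1$. The
derivation of (\ref{e.main}) is valid in Euclidean space of any dimension. For
a disconnected surface, Theorem~\ref{t.main} applies to each component.

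%--------------------------------------------------------------------------
\section{Local Energy}

The local statement of \cite{B05} was not used above, but the same excesses
prove it. The inequality below is the classical fan argument for the angles of
a space polygon. A star is called convex if it lies on one side of the plane
of each of its faces.

\begin{proposition}\label{p.local}
$W(a)\ge0$ for every vertex $a$. If the star of $a$ is embedded and not
planar, then $W(a)=0$ if and only if the star is convex and its vertices lie
on a sphere.
\end{proposition}

\begin{proof}
Invert at $a$. Its neighbors become a closed polygon $b_1^*\dots b_k^*$ with
angles $\pi-\beta(ab_i)$. The diagonals from $b_j^*$ give $k-2$ triangles, of
total angle $(k-2)\pi$. Their angles at $b_i^*$ add up to
$\pi-\beta(ab_i)+\delta(ab_i,b_j)$ for $i\ne j$, and to at least
$\pi-\beta(ab_j)$ for $i=j$. Therefore
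$$
W(a)\ge\sum_{i\ne j}\delta(ab_i,b_j)\ge0\qquad\text{for every } j.
$$
If $W(a)=0$, all these excesses vanish. The plane of each face of the star
contains a face of some bent edge at $a$, so the star is convex and inscribed
by Lemma~\ref{l.wedge}. Conversely, if the star is convex and inscribed, the
polygon is a plane section of the cone that the star spans at $a$. It is then
simple and convex, and its exterior angles $\beta(ab_i)$ add up to $2\pi$.
\end{proof}

The theorem in \cite{B05} also mentions, in parentheses, parts of polyhedra,
although that paper considers only surfaces without boundary; the version in
\cite{B08} omits these words. For a surface with boundary, let $W$ be half the
sum of the energies of the interior vertices. By Proposition~\ref{p.local} and
Theorem~\ref{t.main} it is non-negative, and zero on every part of a convex
inscribed polyhedron. The converse is false with a boundary: a triangle with
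an arbitrary new vertex can be attached along a boundary edge without changing
$W$.

%--------------------------------------------------------------------------
\section{Degenerate Realizations}

Planar surfaces have to be excluded from the equality statement. By
(\ref{e.main}) every tetrahedron has zero energy, including a flat one with
one vertex inside the triangle of the other three, and this is not inscribed.

The assumption that the vertices are distinct, on the other hand, can be
dropped.

\begin{proposition}
Theorem~\ref{t.main} remains true if non-adjacent vertices are allowed to
coincide.
\end{proposition}

\begin{proof}
The angles $\beta(e)$ are continuous while the faces are non-degenerate, so
$W(S)\ge0$ and $W(a)\ge0$ persist. It suffices to show that $W(S)=0$ forces
the vertices to be distinct. Suppose that a vertex $x$ is at the position of
another vertex $a$. Fix an edge $e=ab$ and a unit vector $w$, and approximate
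$S$ by surfaces with distinct vertices in which $x-a=\varepsilon w$,
$\varepsilon\downarrow0$. The direction of $u(x)$ tends to $w$, and
$\delta(e,x)\to0$ by (\ref{e.main}). So on $S$
$$
\angle(u(c),w)+\angle(w,u(d))=\pi-\beta(e).
$$
Choosing $w$ opposite to $u(c)$ gives $\beta(e)=0$. This holds for all edges
at $a$, so $W(a)=-2\pi$, a contradiction.
\end{proof}

%--------------------------------------------------------------------------
\end{document}
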